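\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pp}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rec}{rec}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fh}{\mathfrak{h}}
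\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fp}{\mathfrak{p}}

\title{Canonical $\beta$-extensions via determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Dotto's theorem that the canonical $\beta$-extensions of maximal simple characters of~$\GL(n)$ are compatible with parabolic induction. It consists of a parity formula for the symplectic sign character and the computation of one determinant, and it applies to arbitrary Levi subgroups and to inner forms.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction.}
Let~$F$ be a non-archimedean local field of residue characteristic~$p$.
In the theory of Bushnell and Kutzko~\cite{BK}, a maximal simple character~$\theta$ of~$\GL_n(F)$ comes with compact open subgroups $H^1 \subseteq J^1 \subseteq J$, and $J/J^1$ is a general linear group over a finite field~$\be$.
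Each $\beta$-extension~$\kappa$ of~$\theta$ defines an exact functor
\[
\bK_\kappa(\pi) = \Hom_{J^1}(\kappa, \pi)
\]
from smooth representations of~$\GL_n(F)$ to representations of~$J/J^1$.
Since~$\theta$ determines~$\kappa$ only up to a character of~$\be^\times$, one needs a normalization in order to compare these functors as~$n$ varies.
Dotto~\cite{Dotto} showed that the local Langlands correspondence supplies a normalization that respects parabolic induction.
In this note we prove that result by linear algebra over finite fields.

We first recall the statement.
Fix an endo-class~$\Theta_F$ of degree~$\delta$.
For every multiple~$n$ of~$\delta$ there is a maximal simple character~$\theta$ in~$\GL_n(F)$ of endo-class~$\Theta_F$, unique up to conjugacy.
Its \emph{canonical $\beta$-extension} is defined in~\cite[Section~4]{Dotto} to be
\begin{equation}\label{canonical}
\kappa_{n, F} = \epsilon_{\Gal}\,\epsilon^1_\theta\,\kappa_p.
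\end{equation}
Here~$\kappa_p$ is the unique $\beta$-extension whose determinant has $p$-power order, and~$\epsilon^1_\theta$ is the symplectic sign character of Bushnell and Henniart, recalled in Section~\ref{signs}.
The character~$\epsilon_{\Gal}$ of~$\be^\times$ has order two when~$p$ is odd and the tame parameter fields of~$\Theta_F$ have even ramification index over~$F$, and is trivial otherwise; we only need to know that it is independent of~$n$.
The reason for this definition is~\cite[Types Theorem]{BHeffective}, according to which~$\kappa_{n,F}$ is the $\beta$-extension that matches~$\bK_{\kappa}(\pi)$ with the level zero part of the Langlands parameter of~$\pi$, for all supercuspidal~$\pi$ of endo-class~$\Theta_F$.

\begin{thm}[Dotto]\label{main}
Let~$\pi_0$ be an irreducible supercuspidal representation of~$\GL_{n/r}(F)$ of endo-class~$\Theta_F$, and let~$\pi$ be an irreducible representation of~$\GL_n(F)$ in the inertial class $[\GL_{n/r}(F)^{\times r}, \pi_0^{\otimes r}]$.
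Then all Jordan--H\"older factors of~$\bK_{\kappa_{n, F}}(\pi)$ have supercuspidal support~$\bK_{\kappa_{n/r, F}}(\pi_0)^{\otimes r}$.
\end{thm}

We deduce this from Theorem~\ref{compatible}, which gives an isomorphism
\[
\bK_{\kappa_{n,F}}(\pi_1 \times \cdots \times \pi_r) \cong \bK_{\kappa_{n_1,F}}(\pi_1) \times \cdots \times \bK_{\kappa_{n_r,F}}(\pi_r)
\]
for every decomposition $n = n_1 + \cdots + n_r$ into multiples of~$\delta$.
The case of equal~$n_i$ is the \emph{compatibility} of~$\kappa_{n,F}$ with~$\kappa_{n/r,F}$ proved in~\cite{Dotto}.

The proof has two steps.
Write $n = d\delta$ and $n_i = d_i\delta$, and let~$\omega$ be the character of~$\be^\times$ of order two (or the trivial character if~$p = 2$).
The group~$J^1/H^1$ is the space of $d \times d$ matrices with entries in an $\be$-bimodule that does not depend on~$d$, say of dimension~$v$.
We show first that $\epsilon^1_\theta = \omega^{dv}$ (Proposition~\ref{parity}).
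Then we take a determinant to show that passage to the Levi subgroup twists~$\kappa_p$ by~$\omega^{(d-d_i)v}$ on the $i$-th block (Proposition~\ref{determinant}).
The product of these two characters is~$\omega^{d_iv}$, which is the symplectic sign character of the $i$-th block.

We close with a comparison to earlier work.
The only previous proof of Theorem~\ref{main} known to us is that of~\cite{Dotto}.
It constructs level zero invariants of Langlands parameters, studies their congruences through modular type theory and Vign\'eras's correspondence modulo~$\ell$, and applies the Types Theorem in a larger general linear group at suitable auxiliary primes.
Our proof uses neither the Langlands correspondence nor modular representations.
Apart from basic properties of simple characters, it quotes only the fact that every $\beta$-extension is compatible with \emph{some} $\beta$-extension of the Levi subgroup (Theorem~\ref{existence}), which is already needed in~\cite{Dotto} to formulate the problem.

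The possibility of a direct calculation is suggested in the introduction to~\cite{Dotto}, and the mechanism of our second step is known.
Signatures of permutations occur in G\'erardin's description of the Weil representation~\cite{Gerardin}.
They were used to compare $\beta$-extensions of classical groups by Blondel~\cite[Proposition~2.30]{Blondel}, whose determinant computation is the closest antecedent of ours, and by Blondel, Henniart and Stevens~\cite{BHS}.
Skodlerack and Ye~\cite{SY} twist extensions with determinant of $p$-power order by signatures to obtain families that are compatible along a chamber in a fixed group, and a quadratic twist plays a similar role in the tame setting of Fintzen, Kaletha and Spice~\cite{FKS}.
For essentially tame endo-classes, symplectic signs are computed root space by root space in~\cite{BHtame, Tam}, and our first step follows that pattern.
What we add is that a formal identity for the commutator pairing (Lemma~\ref{balanced}) gives a closed formula for~$\epsilon^1_\theta$ for every endo-class, and that this formula accounts exactly for the signature.

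\subsection{Notation and conventions.}
Representations are smooth and complex.
The symbol~$\times$ denotes parabolic induction along the block upper triangular subgroup, normalized in the $p$-adic case.
A character is \emph{$p$-primary} if its order is a power of~$p$.
Characters of~$\be^\times$ are regarded as characters of~$\GL_d(\be)$ through the determinant.

If~$g$ is an automorphism of a finite $\bF_p$-vector space~$X$, we write $\sgn(g \mid X)$ for its signature as a permutation of the set~$X$.
For odd~$p$ and a finite extension~$\bk$ of~$\bF_p$, let~$\omega_\bk$ be the character of~$\bk^\times$ of order two.
If~$g$ is $\bk$-linear, we have the Frobenius--Zolotarev formula
\begin{equation}\label{Zolotarev}
\sgn(g \mid X) = \omega_\bk({\det}_\bk\, g).
\end{equation}
(For $X \ne 0$ the group~$\GL_\bk(X)$ has only one character of order two, and a Singer cycle is an odd permutation.)
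In particular, for odd~$p$ the signature is multiplicative in direct sums.
We put $\omega = \omega_\be$ if~$p$ is odd and $\omega = 1$ if~$p = 2$.

\section{Maximal simple characters of~$\GL_n(F)$.}\label{background}
This section collects the results from type theory that we use.
Choose a maximal simple character~$\theta_1$ of endo-class~$\Theta_F$ in~$\GL_\delta(F)$, defined by a simple stratum~$[\fA, \beta]$ in $A = M_\delta(F)$.
Let~$\mO$ be the ring of integers of~$F[\beta]$, with maximal ideal~$\fp$ and residue field~$\be$.
For~$d \geq 1$, embed~$\beta$ diagonally in~$M_d(A)$.
Then $[M_d(\fA), \beta]$ is a maximal simple stratum, and the transfer~$\theta_d$ of~$\theta_1$ is a maximal simple character of endo-class~$\Theta_F$ in $G_d = \GL_d(A) = \GL_{d\delta}(F)$.
As all our statements are invariant under conjugacy, we may work with these characters.

Given a decomposition $d = d_1 + \cdots + d_r$, we write $P = MU$ for the corresponding block upper triangular subgroup of~$G_d$, with $M = \prod_i G_{d_i}$, and~$U^-$ for the opposite of~$U$.
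The analogous subgroups of $\bG = \GL_d(\be)$ are denoted~$\bP$ and~$\bM$.
We drop the index~$d$ when it is clear from the context.

\begin{itemize}
\item[(T1)] There are $\mO$-bimodule lattices $\fh^1 \subseteq \fj^1$ in~$A$, with $\fp \subseteq \fh^1$ and $\fj^1\fj^1 \subseteq \fh^1$, such that the groups attached to~$\theta_d$ are
\[
H^1_d = 1 + M_d(\fh^1), \qquad J^1_d = 1 + M_d(\fj^1), \qquad J_d = \GL_d(\mO + \fj^1).
\]
Reduction modulo~$\fj^1$ identifies~$J_d/J^1_d$ with~$\GL_d(\be)$.
See~\cite[Section~3.1]{BK}, noting that a defining sequence for~$[\fA, \beta]$ is also one for~$[M_d(\fA), \beta]$.

\item[(T2)] The group~$J$ normalizes~$\theta$, and $(x, y) \mapsto \theta(xyx^{-1}y^{-1})$ induces a nondegenerate alternating pairing on~$J^1/H^1$.
There is a unique irreducible representation~$\eta$ of~$J^1$ containing~$\theta$, and it has dimension~$[J^1:H^1]^{1/2}$.
The $\beta$-extensions of~$\theta$ are extensions of~$\eta$ to~$J$, and they form one orbit under twisting by characters of~$\be^\times$.
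See~\cite[3.3.1, 3.4.1, 5.1.1, 5.2.2]{BK}.

\item[(T3)] The character~$\theta_d$ is trivial on~$H^1 \cap U$ and on~$H^1 \cap U^-$, and its restriction to~$H^1 \cap M$ is $\theta_{d_1} \otimes \cdots \otimes \theta_{d_r}$.
See~\cite[Th\'eor\`eme~2.17]{SSIV}.
\end{itemize}
The trivial endo-class is included by taking $\beta = 0$, $\fh^1 = \fj^1 = \fp$ and~$\theta_d = 1$.

The group~$J/J^1$ acts on $\bK_\kappa(\pi)$ by $g \cdot f = \pi(g) f \kappa(g)^{-1}$.
If~$\pi$ is irreducible and supercuspidal of endo-class~$\Theta_F$, then~$\bK_\kappa(\pi)$ is irreducible and supercuspidal~\cite[Lemme~5.3]{MS}.
The last result we need goes back to Schneider and Zink~\cite{SZ}; see also~\cite[Section~5.3]{MS}.

\begin{thm}[{\cite[Theorem~5.6]{SSblocks}}]\label{existence}
For every $\beta$-extension~$\kappa$ of~$\theta_d$ there exist $\beta$-extensions~$\kappa_i$ of the~$\theta_{d_i}$ such that
\[
\bK_\kappa(\pi_1 \times \cdots \times \pi_r) \cong \bK_{\kappa_1}(\pi_1) \times \cdots \times \bK_{\kappa_r}(\pi_r)
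\]
for all representations~$\pi_i$ of~$G_{d_i}$.
\end{thm}

Unless $|\be| = 2$, in which case $\beta$-extensions are unique, we use this theorem only through the equality
\begin{equation}\label{dimension}
\dim \Hom_{J^1_d}(\eta_d, \pi_1 \times \cdots \times \pi_r) = [\bG : \bP] \prod_i \dim \Hom_{J^1_{d_i}}(\eta_{d_i}, \pi_i)
\end{equation}
for admissible~$\pi_i$, in which no $\beta$-extension appears.

\begin{rk}
In~\cite{Dotto, InertialJL} the field~$\be$ is the residue field of the unramified parameter field~$E$ of~$\Theta_F$, and a fixed lift of~$\Theta_F$ to~$E$ is used to identify it with the residue field of~$F[\beta]$.
This identification is the same for all~$\theta_d$, since interior lifting commutes with transfer~\cite[Section~6]{BSS}.
So the isomorphisms $J_d/J^1_d \cong \GL_d(\be)$ of~(T1) agree with the conventions of those papers.
\end{rk}

\section{Invariants of symplectic representations.}\label{symplectic}
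In this section we compute the character~$\epsilon^1_\theta$.

\subsection{The commutator pairing.}
By~(T1), the map $1 + x \mapsto x$ identifies the group~$J^1_d/H^1_d$ with
\[
V_d = M_d(\fj^1/\fh^1).
\]
This is an $M_d(\be)$-bimodule, and conjugation by~$J$ induces the action $x \mapsto gxg^{-1}$ of~$\GL_d(\be)$.
We define~$v$ by $|\fj^1/\fh^1| = |\be|^v$, so that~$v$ is both the left and the right dimension of~$\fj^1/\fh^1$ over~$\be$.
After identifying the $p$-th roots of unity with~$\bF_p$, the pairing of~(T2) becomes a $\GL_d(\be)$-invariant symplectic form $\langle\,,\rangle : V \times V \to \bF_p$.

A decomposition $d = d_1 + \cdots + d_r$ splits~$V$ into the images of $J^1 \cap U^-$, $J^1 \cap M$ and~$J^1 \cap U$:
\begin{equation}\label{blocks}
V = V^- \oplus V_M \oplus V^+.
\end{equation}
A commutator of an element of~$P$ with an element of~$U$ lies in~$U$, and similarly for~$U^-$.
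Hence~(T3) shows that~$V^+$ and~$V^-$ are totally isotropic and orthogonal to~$V_M$, and that~$V_M$ is the orthogonal sum of the symplectic spaces~$V_{d_i}$.
By nondegeneracy, the form puts~$V^+$ and~$V^-$ in perfect duality.

\begin{lemma}\label{balanced}
For $a \in M_d(\be)$ and $x, y \in V_d$ we have $\langle ax, y \rangle = \langle x, ya \rangle$ and $\langle xa, y\rangle = \langle x, ay\rangle$.
\end{lemma}
\begin{proof}
We apply the orthogonality relations above to $V_{2d} = M_2(V_d)$.
The elements
$\left(\begin{smallmatrix} 0 & 0 \\ 0 & x \end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix} 0 & 0 \\ y & 0 \end{smallmatrix}\right)$
are orthogonal, hence so are their conjugates by
$\left(\begin{smallmatrix} 1 & a \\ 0 & 1 \end{smallmatrix}\right)$.
This reads
\[
0 = \left\langle \begin{pmatrix} 0 & ax \\ 0 & x \end{pmatrix}, \begin{pmatrix} ay & -aya \\ y & -ya \end{pmatrix} \right\rangle
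= \left\langle \begin{pmatrix} 0 & ax \\ 0 & 0 \end{pmatrix}, \begin{pmatrix} 0 & 0 \\ y & 0 \end{pmatrix} \right\rangle - \langle x, ya \rangle.
\]
So $\langle x, ya\rangle$ does not change when $(a, x)$ is replaced by~$(1, ax)$, which is the first identity.
The second follows by skew-symmetry.
\end{proof}

\subsection{Symplectic signs.}\label{signs}
Let~$C$ be a cyclic group of order prime to~$p$.
To each finite symplectic $\bF_p[C]$-module~$X$, Bushnell and Henniart attach a character $t^1(X) : C \to \{\pm 1\}$; see~\cite[Section~3]{BHtame}, or the summary in~\cite[Section~3]{Tam}.
It is trivial if~$p = 2$, and for odd~$p$ it is determined by the following rules.
\begin{itemize}
\item[(a)] It is multiplicative in orthogonal sums.
\item[(b)] If $X = Y \oplus Y'$ for totally isotropic submodules~$Y$ and~$Y'$, then $t^1(X)(c) = \sgn(c \mid Y)$.
\item[(c)] If~$X$ is an irreducible $\bF_p[C]$-module, write $|X| = Q^2$. Then~$C$ acts through a homomorphism~$\lambda$ to the subgroup of order~$Q+1$ of $\End_C(X)^\times$, and $t^1(X) = \lambda^{(Q+1)/2}$.
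\end{itemize}

Now take an unramified extension of~$F[\beta]$ of degree~$d$ in~$M_d(F[\beta])$ whose ring of integers lies in~$M_d(\mO)$, and let $\bk \subseteq M_d(\be)$ be its residue field.
Its roots of unity of order prime to~$p$ form a group $C \cong \bk^\times$, which acts on~$V$ by conjugation.
The \emph{symplectic sign character}~$\epsilon^1_\theta$ of~\cite[5.4]{BHeffective} is~$t^1(V)$.
It is viewed as a character of~$\be^\times$ by descent along the norm $\bk^\times \to \be^\times$, which is the restriction of the determinant of~$\GL_d(\be)$.

\begin{pp}\label{parity}
We have $\epsilon^1_{\theta_d} = \omega^{dv}$.
\end{pp}
\begin{proof}
We may assume that~$p$ is odd.
Regard~$V$ as a $\bk$-vector space by left multiplication.
It has dimension~$dv$, and~$\omega_\bk$ is the composite of~$\omega$ with the norm.
So we need to prove the formula
\begin{equation}\label{claim}
t^1(X) = \omega_\bk^{\dim_\bk X}
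\end{equation}
for~$X = V$.
Since~$V$ is a module over $\bk \otimes_{\bF_p} \bk$, it decomposes as
\[
V = \bigoplus_{\tau \in \Aut(\bk)} V(\tau), \qquad V(\tau) = \{ x \in V : xa = \tau(a)x \text{ for all } a \in \bk \},
\]
and $\zeta \in \bk^\times$ acts by conjugation on~$V(\tau)$ as the scalar~$\zeta/\tau(\zeta)$.
For $x \in V(\tau)$, $y \in V(\sigma)$ and $a \in \bk$, Lemma~\ref{balanced} gives
\begin{equation}\label{adjoint}
\langle x, ay \rangle = \langle \tau(a)x, y \rangle = \langle x, \sigma\tau(a) y \rangle.
\end{equation}
Hence~$V(\tau)$ is orthogonal to~$V(\sigma)$ unless $\sigma\tau = 1$.
By~(a), it suffices to check~\eqref{claim} on each of the resulting orthogonal summands of~$V$.

Suppose that $\tau^2 \ne 1$ and $X = V(\tau) \oplus V(\tau^{-1})$.
The two summands are totally isotropic and dual to each other, so~$\dim_\bk X$ is even.
Since $\omega_\bk(\zeta/\tau(\zeta)) = 1$, rule~(b) and~\eqref{Zolotarev} give $t^1(X) = 1$, as required.

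Suppose that $\tau^2 = 1$ and $X = V(\tau)$.
Define $h : X \times X \to \bk$ by requiring $\tr_{\bk/\bF_p}(a\,h(x,y)) = \langle ax, y\rangle$ for all~$a \in \bk$.
By~\eqref{adjoint}, $h$ is a nondegenerate skew-hermitian form with respect to~$\tau$.
If $\tau = 1$ then~$h$ is symplectic, so~$\dim_\bk X$ is even, and $t^1(X) = 1$ because~$\bk^\times$ acts trivially.
If $\tau \ne 1$ then~$h$ has an orthogonal basis, so we may assume that $\dim_\bk X = 1$.
Writing $|\bk| = Q^2$, the element~$\zeta$ acts by~$\zeta^{1-Q}$.
These scalars form a group of order~$Q+1$, which lies in no proper subfield of~$\bk$.
So~$X$ is irreducible, and rule~(c) gives $t^1(X)(\zeta) = \zeta^{(1-Q^2)/2} = \omega_\bk(\zeta)$.
\end{proof}

\section{Canonical $\beta$-extensions.}\label{mainsection}
Write~$\kappa_{p,d}$ for the $\beta$-extension of~$\theta_d$ with $p$-primary determinant.
It exists and is unique by~(T2), because~$\dim \eta$ is a power of~$p$ and~$\be^\times$ has order prime to~$p$.
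By Proposition~\ref{parity}, the definition~\eqref{canonical} becomes
\begin{equation}\label{explicit}
\kappa_{d\delta, F} = \epsilon_{\Gal}\,\omega^{dv}\kappa_{p,d}.
\end{equation}
Fix a decomposition $d = d_1 + \cdots + d_r$.
We inflate representations of $J \cap M = \prod_i J_{d_i}$ to~$J \cap P$ without change of notation.

\begin{pp}\label{determinant}
Assume that $|\be| > 2$.
The representation~$W$ of~$J \cap P$ on the $(J^1 \cap U)$-fixed vectors of~$\kappa_{p,d}$ is isomorphic to $\bigotimes_i \omega^{(d - d_i)v}\kappa_{p,d_i}$.
\end{pp}
\begin{proof}
The group~$H^1$ acts on~$\kappa_{p,d}$ by~$\theta$, so by~(T3) the groups $J^1 \cap U$ and $J^1 \cap U^-$ act through their quotients~$V^+$ and~$V^-$.
Decompose~$\kappa_{p,d}$ into eigenspaces for~$V^+$.
An element $y \in V^-$ carries the eigenspace of a character~$\psi$ onto that of the product of~$\psi$ with~$\langle -, y\rangle$.
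Since~$V^+$ and~$V^-$ are dual, $V^-$ permutes the eigenspaces simply transitively.
Therefore $y \otimes w \mapsto y \cdot w$ is an isomorphism
\begin{equation}\label{model}
\bC[V^-] \otimes W \xrightarrow{\ \sim\ } \kappa_{p,d}|_{J \cap M}
\end{equation}
of representations of~$J \cap M$, where~$\bC[V^-]$ is the permutation representation for the conjugation action on~$V^-$.

By~\eqref{blocks} and~\eqref{model} we have $\dim W = |V_M|^{1/2}$, so (T2) and~(T3) imply that~$J^1 \cap M$ acts on~$W$ by $\bigotimes_i \eta_{d_i}$.
Thus~$W$ and $\kappa_M = \bigotimes_i \kappa_{p,d_i}$ extend the same irreducible representation of~$J^1 \cap P$, and $W \cong \chi\kappa_M$ for a character~$\chi$ of $(J \cap P)/(J^1 \cap P) = \bP$.
Because $|\be| > 2$, every character of~$\bP$ or~$\bM$ factors through the determinants of the diagonal blocks, and so has order prime to~$p$.

Let~$s$ be the character $g \mapsto \sgn(g \mid V^-)$ of~$\bM$, which is the determinant of~$\bC[V^-]$.
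Its order divides two and is prime to~$p$, hence $s^p = s$.
Taking determinants in~\eqref{model}, we find
\[
\det \kappa_{p,d}|_{J \cap M} = s^{\dim W} (\det W)^{|V^-|} = (s\chi)^{\dim \eta} (\det \kappa_M)^{|V^-|}.
\]
The characters $\det\kappa_{p,d}$ and $\det \kappa_M$ are $p$-primary, and $\dim \eta$ is a power of~$p$.
So~$s\chi$ is $p$-primary, hence trivial, and $\chi = s$.

It remains to evaluate~$s$.
It is trivial if~$p = 2$.
If~$p$ is odd, note that $g = (g_i) \in \bM$ acts on the block $M_{d_i \times d_j}(\fj^1/\fh^1)$ of~$V^-$ by $x \mapsto g_i x g_j^{-1}$.
Applying~\eqref{Zolotarev} separately to the left and to the right multiplication, we obtain
\[
s(g) = \prod_{i > j} \omega(\det g_i)^{d_j v}\,\omega(\det g_j)^{d_i v} = \prod_i \omega(\det g_i)^{(d - d_i)v}. \qedhere
\]
\end{proof}

We can now prove that the canonical $\beta$-extensions form a compatible family.

\begin{thm}\label{compatible}
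Let $n = n_1 + \cdots + n_r$ with $n_i = d_i\delta$, and let~$\pi_i$ be an admissible representation of~$\GL_{n_i}(F)$ for each~$i$.
Then
\[
\bK_{\kappa_{n,F}}(\pi_1 \times \cdots \times \pi_r) \cong \bK_{\kappa_{n_1,F}}(\pi_1) \times \cdots \times \bK_{\kappa_{n_r,F}}(\pi_r).
\]
\end{thm}
\begin{proof}
If $|\be| = 2$ then each~$\theta_d$ has a single $\beta$-extension, and this is Theorem~\ref{existence}.
Assume that $|\be| > 2$, and put $\kappa = \kappa_{n,F}$ and $\rho = \bigotimes_i \pi_i$.
By~\eqref{explicit} and Proposition~\ref{determinant},
\[
\kappa^{J^1 \cap U} \cong \bigotimes_i \epsilon_{\Gal}\,\omega^{dv}\omega^{(d - d_i)v}\kappa_{p,d_i} = \bigotimes_i \kappa_{n_i, F}.
\]
The functions in $\pi_1 \times \cdots \times \pi_r$ supported on~$PJ$ form a $J$-subrepresentation isomorphic to $\Ind_{J \cap P}^J \rho$, since the modulus character is trivial on~$J \cap P$.
Hence $\bK_\kappa(\pi_1 \times \cdots \times \pi_r)$ contains
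\begin{align*}
\left( \Ind_{J \cap P}^J (\kappa^\vee \otimes \rho) \right)^{J^1}
&\cong \Ind_{\bP}^{\bG} \Hom_{J^1 \cap P}(\kappa, \rho) \\
&\cong \Ind_{\bP}^{\bG} \Hom_{J^1 \cap M}(\kappa^{J^1 \cap U}, \rho)
\cong \bK_{\kappa_{n_1,F}}(\pi_1) \times \cdots \times \bK_{\kappa_{n_r,F}}(\pi_r).
\end{align*}
The first isomorphism holds because~$J^1$ is normal in~$J$, and the second because the compact group~$J^1 \cap U$ acts trivially on~$\rho$.
By~\eqref{dimension}, this inclusion is an equality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The representation~$\pi$ is a subquotient of $\chi_1\pi_0 \times \cdots \times \chi_r\pi_0$ for some unramified characters~$\chi_i$.
These are trivial on compact subgroups, so each $\bK_{\kappa_{n/r,F}}(\chi_i\pi_0)$ equals the irreducible supercuspidal representation $\sigma = \bK_{\kappa_{n/r,F}}(\pi_0)$.
By exactness and Theorem~\ref{compatible}, $\bK_{\kappa_{n,F}}(\pi)$ is a subquotient of~$\sigma^{\times r}$, all of whose Jordan--H\"older factors have supercuspidal support~$\sigma^{\otimes r}$.
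\end{proof}

\begin{rk}
We also recover the comparison with Langlands parameters in~\cite{Dotto}, which in the notation of that paper is the equality $\Lambda(\pi, \kappa_{n,F}) = \Lambda(\rec \pi)$ of level zero parts, for~$\pi$ as in Theorem~\ref{main}.
By definition, the two sides are the inflations through the norm of $\Lambda(\pi_0, \kappa_0)$ and~$\Lambda(\rec \pi_0)$, where~$\kappa_0$ is compatible with~$\kappa_{n,F}$.
Theorem~\ref{compatible} says that $\kappa_0 = \kappa_{n/r,F}$, and so the equality follows from the Types Theorem for~$\pi_0$.
\end{rk}

\begin{rk}
The symplectic sign cannot be omitted.
Let~$p$ be odd, and let~$\beta$ be a minimal element of valuation~$-2$ generating an unramified quadratic extension of~$F$.
Then $v = 1$, so the $\beta$-extension~$\kappa_{p,2}$ in~$\GL_4(F)$ is compatible with the nontrivial twist~$\omega\kappa_{p,1}$ of the $\beta$-extension~$\kappa_{p,1}$ in~$\GL_2(F)$.
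\end{rk}

\subsection{The case of~$\GL_m(D)$.}
Let~$D$ be a central division algebra over~$F$, and let~$m_0$ be the least positive integer such that~$\delta$ divides the reduced degree of~$M_{m_0}(D)$.
The group~$\GL_m(D)$ has maximal simple characters of endo-class~$\Theta_F$ precisely when~$m_0$ divides~$m$.
In that case~\cite{Dotto} defines~$\kappa_{m,D}$ by the same formula~\eqref{canonical}, and its compatibility with the Jacquet--Langlands correspondence is a restatement of the main results of~\cite{InertialJL}.
Our argument gives its compatibility with parabolic induction.

\begin{thm}
Let $m = m_1 + \cdots + m_r$ be a decomposition into multiples of~$m_0$, and let~$\pi_i$ be an admissible representation of~$\GL_{m_i}(D)$ for each~$i$.
Then
\[
\bK_{\kappa_{m,D}}(\pi_1 \times \cdots \times \pi_r) \cong \bK_{\kappa_{m_1,D}}(\pi_1) \times \cdots \times \bK_{\kappa_{m_r,D}}(\pi_r).
\]
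\end{thm}
\begin{proof}
Take $A = M_{m_0}(D)$ in Section~\ref{background}.
The commutant of~$\beta$ in~$A$ is now a central division algebra over~$F[\beta]$; let~$\mO$ be its ring of integers and $\bd \supseteq \be$ its residue field.
By~\cite{SecherreI, SecherreII, SSIV, SSblocks}, properties (T1)--(T3) and Theorem~\ref{existence} hold with~$\bd$ in place of~$\be$, with one modification: the $\beta$-extensions form an orbit under the characters of~$\be^\times$, viewed as characters of~$\bd^\times$ through the norm.
For odd~$p$ this takes~$\omega_\be$ to~$\omega_\bd$.
The character~$\epsilon^1_\theta$ is defined using a maximal unramified extension of~$F[\beta]$ in its commutant, whose residue field $\bk \subseteq M_d(\bd)$ is an extension of~$\bd$ of degree~$d$.
The proofs of Lemma~\ref{balanced}, Propositions~\ref{parity} and~\ref{determinant} and Theorem~\ref{compatible} now apply word for word, with~$\bd$ in place of~$\be$.
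\end{proof}

\end{document}
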